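# A short proof of the sharp $L^2$ decay for weakly dissipative derivative Schrödinger equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Nishii, Sagawa and Sunagawa proved that small solutions of weakly dissipative cubic derivative Schrödinger equations on the line decay like $(\log t)^{-1/4}$ in $L^2$, and that this rate is optimal. We give a short proof of both results under the same hypotheses. It follows only the mass density along rays, so it needs no Fourier profile and no analysis of the phase. All nonlinear a priori estimates are proved here. Apart from elementary Sobolev inequalities, we quote only the local smoothing estimates for the free equation.

## 1. The theorem and what is new

Consider
$$
Lu:=iu_t+\tfrac12u_{xx}=N(u,u_x),\qquad u(0)=\varphi,\qquad x\in\mathbb R, \tag{1}
$$
where $N$ is a homogeneous cubic polynomial in $u,\bar u,u_x,\bar u_x$ with complex coefficients. Let
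$$
\nu(\xi)=\frac1{2\pi i}\oint_{|z|=1}N(z,i\xi z)\frac{dz}{z^2},
$$
which is the coefficient of $z^2\bar z$ in $N(z,i\xi z)$. As in [9], $N$ is *weakly dissipative* if

1. $N(e^{i\theta},0)=e^{i\theta}N(1,0)$ for all real $\theta$; equivalently, $N$ contains none of $u^3$, $u\bar u^2$, $\bar u^3$;
2. $\operatorname{Im}\nu(\xi)=-c_0(\xi-\xi_0)^2$ for some $c_0>0$ and $\xi_0\in\mathbb R$.

Write $\langle x\rangle=(1+x^2)^{1/2}$ and $\hat\psi(\xi)=(2\pi)^{-1/2}\int e^{-iy\xi}\psi(y)\,dy$. Let $\Sigma=H^3\cap H^{2,1}$, with norm $\|f\|_{H^3}+\|\langle x\rangle f\|_{H^2}$.

**Theorem.** *Let $N$ be weakly dissipative, and let $u\in C([0,\infty);\Sigma)$ solve (1).*

*(a) If $\varepsilon=\|\varphi\|_\Sigma$ is sufficiently small, then, with $C$ depending only on $N$,*
$$
\|u(t)\|_{L^2}\le \frac{C\varepsilon}{(1+\varepsilon^2\log(1+t))^{1/4}}\qquad(t\ge0).
$$

*(b) Let $\varphi=\varepsilon\psi$, where $\psi\in\Sigma$ and $\hat\psi(\xi_0)\neq0$. There are $c,\varepsilon_0>0$, depending only on $N$ and $\psi$, such that*
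$$
\liminf_{t\to\infty}\,(\log t)^{1/4}\|u(t)\|_{L^2}\ge c\,\varepsilon^{1/2}\qquad(0<\varepsilon\le\varepsilon_0).
$$

As in [9], the theorem concerns the global solution, which is known to exist for small data [2, 4]. We use no estimate from the existence theory.

### Previous results

Li, Nishii, Sagawa and Sunagawa first proved (a) with exponent $1/4-\delta$ [8]. In [9, Theorems 1.1 and 1.2] they proved (a) and the positivity of the lower limit in (b). Their survey [10] outlines the same argument.

A 2026 sequel by Li, Sagawa, Sunagawa and Washio [11] shows that the rate $\varepsilon^{1/2}(\log t)^{-1/4}$ is optimal if $\hat\psi(\xi_0)\ne0$, and that the decay is enhanced otherwise. We therefore claim no novelty for the factor $\varepsilon^{1/2}$. We know [11] only from its abstract, and the comparison below is with [9].

The proof in [9] has three layers. The first two are imported there as Lemma 3.1.

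* **Energy estimates.** The derivative loss in $H^3\cap H^{2,1}$ is overcome by a solution-dependent operator built from the Hilbert transform ([3]; [13, §§3.2, 4.1]). This argument uses sharp pointwise decay of $u_{xx}$.
* **Reduction to an ODE.** The nonlinearity is expanded in terms of the Fourier profile, in a weighted $L^\infty$ norm. A normal form in time then removes the oscillating terms ([13, §4.2 and Appendix]; [8, §2]).
* **Analysis of the ODE.** The amplitude and phase of the profile are matched to an exact solution of a complex ODE [9, Lemma 2.1]. Three more lemmas turn this into $L^2$ bounds.

### What is new

The contribution is the proof.

* The second layer is replaced by the continuity equation for $|u|^2$. Along rays, all its error terms, including the oscillating ones, are small in $H^{-1}$. One interpolation then gives a pointwise balance law (Section 3).
* The third layer disappears. Both bounds follow directly from the balance law (Section 2).
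* The first layer is carried out half a derivative lower. There the free smoothing estimates and pointwise bounds on the nonlinearity suffice. No gauge operator, commutator estimate, regularization or decay of $u_{xx}$ is needed (Section 4).

Several ideas are borrowed. Pairing a slowly growing weighted norm with a pointwise bound is the scheme of Hayashi and Naumkin [1]. The use of the scaling field and the corrected unknown $Z$ in Section 4 come from their paper [2], as presented in [13]. Working along rays follows Lindblad and Soffer [12] and Ifrim and Tataru [5]; our interpolation plays the role of the wave packets in [5]. A Riccati inequality for the squared modulus of the Fourier profile appears in [8].

### Conventions

From now on we translate time so that **the data are given at $t=1$**. Thus $\log(1+t)$ in (a) becomes $\log t$. In (b) we may assume $\|\psi\|_\Sigma=1$, so in both parts $\varepsilon=\|\varphi\|_\Sigma\le1$. Constants depend only on $N$ unless stated otherwise, and $\|\cdot\|_p$ is the $L^p(\mathbb R)$ norm.

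## 2. The theorem follows from a balance law

Put
$$
m(t,\xi)=t\,|u(t,t\xi)|^2,\qquad q(\xi)=-2\operatorname{Im}\nu(\xi)=2c_0(\xi-\xi_0)^2,\qquad \gamma=\tfrac1{240}.
$$
Then $\|u(t)\|_2^2=\int m(t,\xi)\,d\xi$. Sections 3 and 4 prove the following.

**Proposition.** *There is $C_1$ such that, for small $\varepsilon$, all $\xi\in\mathbb R$ and all $1\le s\le t$,*
$$
m(t,\xi)\le C_1\varepsilon^2\langle\xi\rangle^{-7/6},\qquad \|u(t)\|_{H^2}\le C_1\varepsilon t^\gamma, \tag{2}
$$
$$
\Big|\,m(t,\xi)-m(s,\xi)+q(\xi)\int_s^t m(\tau,\xi)^2\,\frac{d\tau}{\tau}\Big|\le C_1\varepsilon^2s^{-1/5}. \tag{3}
$$

**Proof of (a).** Fix $t>1$ and $\xi\ne\xi_0$, omit $\xi$ from the notation, and put $a=C_1\varepsilon^2t^{-1/10}$. For $\sqrt t\le s\le t$, (3) gives
$$
m(s)\ge y(s):=m(t)-a+q\int_s^tm^2\,\frac{d\tau}\tau .
$$
If $m(t)>a$, then $y>0$ and $(1/y)'=qm^2/(sy^2)\ge q/s$. Integrating over $[\sqrt t,t]$ gives $1/y(t)\ge\frac q2\log t$. So in all cases
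$$
m(t,\xi)\le\frac1{c_0(\xi-\xi_0)^2\log t}+C_1\varepsilon^2t^{-1/10}.
$$
Combining this with (2),
$$
\begin{aligned}
\|u(t)\|_2^2&\lesssim\int\min\Big\{\varepsilon^2,\frac1{(\xi-\xi_0)^2\log t}\Big\}d\xi+\varepsilon^2\int\min\{t^{-1/10},\langle\xi\rangle^{-7/6}\}\,d\xi\\
&\lesssim \varepsilon(\log t)^{-1/2}+\varepsilon^2t^{-1/70}\lesssim\varepsilon(\log t)^{-1/2}.
\end{aligned}
$$
Also $\|u(t)\|_2^2\lesssim\varepsilon^2$ by (2). These two bounds give (a). ∎

**Proof of (b).** Let $b=|\hat\psi(\xi_0)|^2$ and $w(s)=e^{i(s-1)\partial_x^2/2}\psi$. Since $\psi\in L^1$, dominated convergence gives
$$
s|w(s,s\xi_0)|^2=\frac{s}{2\pi(s-1)}\Big|\int e^{i\frac{y^2-2s\xi_0y}{2(s-1)}}\psi(y)\,dy\Big|^2\longrightarrow b\qquad(s\to\infty).
$$
Fix $s$, independent of $\varepsilon$, so large that this quantity exceeds $3b/4$ and $C_1s^{-1/5}\le b/8$.

By Duhamel's formula, the bound $\|N\|_{H^1}\lesssim\|u\|_{H^2}^3$ and (2), we have $\|u(s)-\varepsilon w(s)\|_{H^1}\le C_s\varepsilon^3$. Hence, for small $\varepsilon$, the inequality $m(s,\xi)>b\varepsilon^2/2$ holds at $\xi_0$. By continuity it holds on a neighbourhood of $\xi_0$.

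Choose $\delta>0$ with $2c_0C_1^2\delta^2=b/8$. For large $t$, that neighbourhood contains the interval
$$
|\xi-\xi_0|\le\delta\varepsilon^{-1}(\log t)^{-1/2}.
$$
On this interval (2) gives $q\int_s^tm^2\,d\tau/\tau\le b\varepsilon^2/8$, so (3) gives $m(t,\xi)\ge b\varepsilon^2/4$. Integrating over the interval,
$$
\|u(t)\|_2^2\ge\tfrac12b\,\delta\,\varepsilon\,(\log t)^{-1/2}.\qquad∎
$$

## 3. A weighted bound implies the balance law

Let $J=x+it\partial_x$, so that $LJ=JL$ and $(Ju)_x=u+Ju_x$. Put
$$
U=|u|+|u_x|,\qquad \rho(t,x)=t^{-1}\langle x/t\rangle^{-7/6},\qquad X(t)=\|u\|_{H^{5/2}}+\|Ju\|_{H^1}.
$$
The Proposition will follow from a bootstrap between the bounds $X\lesssim\varepsilon t^\gamma$ and $U^2\lesssim\varepsilon^2\rho$. We start with a Sobolev inequality.

**Lemma 1.** *For $t\ge1$ we have $tU^2\lesssim X^2\langle x/t\rangle^{-4/3}$.*

*Proof.* Let $f$ be $u$ or $u_x$, so that $\|f\|_{H^{3/2}}+\|Jf\|_2\lesssim X$. We have
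$$
t\,\partial_x|f|^2=2\operatorname{Im}(\bar f\,Jf),\qquad x\,\partial_x|f|^2=2\operatorname{Re}(\bar f_x\,Jf).
$$
The first identity gives $t|f|^2\lesssim X^2$, which suffices for $|x|\le t$.

For $r\ge t$, let $\chi=\chi_0(\cdot/r)$, where $\chi_0$ is a fixed smooth function equal to $0$ on $[-\frac12,\frac12]$ and to $1$ outside $(-1,1)$. Since $xf=Jf-itf_x$, we have $\|\chi f\|_2\lesssim(t/r)X$. Hence
$$
\|\chi f\|_{H^1}\le\|\chi f\|_2^{1/3}\|\chi f\|_{H^{3/2}}^{2/3}\lesssim(t/r)^{1/3}X.
$$
Divide the second identity by $x$ and integrate from $\pm r$ to $\pm\infty$. This gives
$$
t|f(\pm r)|^2\lesssim(t/r)\|\chi f\|_{H^1}\|Jf\|_2\lesssim(t/r)^{4/3}X^2.\qquad∎
$$

**Lemma 2.** *Suppose $X(t)\le K\varepsilon t^\gamma$ on $[1,T_*]$. Then (3) and the bound $U^2\lesssim\varepsilon^2\rho$ hold on $[1,T_*]$, with constants depending only on $N$ and $K$.*

*Proof.* Put $V(t,\xi)=t^{1/2}u(t,t\xi)$ and $v=e^{-it\xi^2/2}V$, so that $m=|v|^2$. At $x=t\xi$,
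$$
v_\xi=-it^{1/2}e^{-it\xi^2/2}Ju,\qquad V_1:=t^{1/2}u_x=i\xi V+t^{-1}e^{it\xi^2/2}v_\xi. \tag{4}
$$
These identities and Lemma 1 give
$$
\|v\|_{H^1}+t^{-1/2}\|v_\xi\|_\infty+\|V_1\|_\infty+\|\langle\xi\rangle v\|_\infty\lesssim X. \tag{5}
$$
In particular, by the product rule, a fixed polynomial $p$ of degree at most $2$ satisfies
$$
\|p(\xi)\,v^j\bar v^{4-j}\|_{H^1}\lesssim X^4\qquad(0\le j\le4). \tag{6}
$$

*Step 1: the continuity equation.* Since $u_t\in C_tH^1$, the function $m$ is $C^1$. In the variables $(t,\xi)$, the identity $\partial_t|u|^2+\partial_x\operatorname{Im}(\bar uu_x)=2\operatorname{Im}(\bar uN)$ reads
$$
m_t=-t^{-2}\partial_\xi\operatorname{Im}(\bar vv_\xi)+2t^{-1}\operatorname{Im}\big(\bar V\,N(V,V_1)\big).
$$
By (5), the first term on the right is $O(t^{-2}X^2)$ in $H^{-1}$. By (4) and (5), replacing $V_1$ by $i\xi V$ changes the second term pointwise by $O(t^{-2}X^3|v_\xi|)$. This change is $O(t^{-2}X^4)$ in $L^2$.

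By condition 1, every coefficient of $N(z,i\xi z)$ other than $\nu$ vanishes at $\xi=0$. Therefore
$$
\bar V\,N(V,i\xi V)=\nu(\xi)m^2+\sum_{j\in\{0,1,3\}}\xi e^{i(j-2)t\xi^2}g_j,\qquad g_j=p_j(\xi)v^j\bar v^{4-j},
$$
with polynomials $p_j$ of degree at most $2$. Each term of the sum is $O(t^{-1}X^4)$ in $H^{-1}$, by (6) and the identity
$$
2ikt\,\xi e^{ikt\xi^2}g=(e^{ikt\xi^2}g)_\xi-e^{ikt\xi^2}g_\xi,\qquad k=j-2\neq0 .
$$
This proves the first bound below. The second follows from (5) and (6).
$$
\|m_t+t^{-1}qm^2\|_{H^{-1}}\lesssim\varepsilon^2t^{4\gamma-2},\qquad \|m\|_{H^1}+\|qm^2\|_{H^1}\lesssim\varepsilon^2t^{4\gamma}. \tag{7}
$$

*Step 2: integrate in time, then interpolate.* Let
$$
R(s,t)=m(t)-m(s)+q\int_s^tm^2\,\frac{d\tau}\tau=\int_s^t\big(m_\tau+\tau^{-1}qm^2\big)\,d\tau .
$$
For $s\le t\le2s$, (7) gives $\|R\|_{H^1}\lesssim\varepsilon^2s^{4\gamma}$ from the first expression, and $\|R\|_{H^{-1}}\lesssim\varepsilon^2s^{4\gamma-1}$ from the second. Hence
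$$
\|R\|_\infty\lesssim\|R\|_2^{1/2}\|R\|_{H^1}^{1/2}\le\|R\|_{H^{-1}}^{1/4}\|R\|_{H^1}^{3/4}\lesssim\varepsilon^2s^{4\gamma-1/4}\le\varepsilon^2s^{-1/5}.
$$
Since $R$ is additive over adjacent time intervals, a dyadic sum proves (3) for all $1\le s\le t\le T_*$.

*Step 3: the pointwise bound.* Fix $\xi$, and put $\mu(t)=tU(t,t\xi)^2$ and $s=\langle\xi\rangle^{20}$. We must show that $\mu(t)\lesssim\varepsilon^2\langle\xi\rangle^{-7/6}$. For $t\le s$ this follows from Lemma 1, because $t^{2\gamma}\le\langle\xi\rangle^{1/6}$.

Now let $t>s$. By (4) and (5), at every time $\tau\in[1,T_*]$,
$$
\mu(\tau)^{1/2}=(1+|\xi|)\,m(\tau)^{1/2}+O(\varepsilon\tau^{\gamma-1/2}).
$$
Since $q\ge0$, (3) gives $m(t)\le m(s)+C\varepsilon^2s^{-1/5}$. Therefore
$$
\mu(t)\lesssim\mu(s)+\varepsilon^2\langle\xi\rangle^2s^{-1/5}\lesssim\varepsilon^2\langle\xi\rangle^{-7/6}.\qquad∎
$$

## 4. The pointwise bound implies the weighted bound

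Let $I=[T,T']$ with $1\le T\le T'\le2T$, and let $\Gamma F(t)=\int_T^te^{i(t-\tau)\partial_x^2/2}F(\tau)\,d\tau$. The one-dimensional local smoothing estimates of Kenig, Ponce and Vega [6, §2] (see also [7, Chapter 4]) are
$$
\|\partial_xe^{it\partial_x^2/2}f\|_{L^\infty_xL^2_t}\lesssim\|f\|_{\dot H^{1/2}},\qquad
\|\Gamma F\|_{L^\infty_t\dot H^{1/2}}+\|\partial_x\Gamma F\|_{L^\infty_xL^2_t}\lesssim\|F\|_{L^1_xL^2_t}.
$$
Here $t$ ranges over $I$ and the constants are absolute.

Write $\|\cdot\|_I$ for the norm of $L^2(I\times\mathbb R)$, and put $S(w)=\|\rho^{1/2}w\|_I+\|\rho^{1/2}w_x\|_I$. Both $\int\sup_{t\in I}\rho\,dx$ and $\int_I\sup_x\rho\,dt$ are bounded by absolute constants. So by Cauchy–Schwarz,
$$
\|F\|_{L^1_xL^2_t}+\|F\|_{L^1_tL^2_x}\lesssim\|\rho^{-1/2}F\|_I,\qquad
\|\rho^{1/2}g\|_I\lesssim\min\{\|g\|_{L^\infty_xL^2_t},\|g\|_{L^\infty_tL^2_x}\}. \tag{8}
$$
Let $w\in C(I;H^1)$ with $Lw\in C(I;L^2)$. Duhamel's formula, unitarity of the free flow and the estimates above give
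$$
\begin{aligned}
\sup_I\|w\|_{H^{1/2}}&\le\|w(T)\|_{H^{1/2}}+C\|\rho^{-1/2}Lw\|_I,\\
S(w)&\lesssim\|w(T)\|_{H^{1/2}}+\|\rho^{-1/2}Lw\|_I .
\end{aligned} \tag{9}
$$

**Lemma 3.** *There are $\eta\in(0,1]$ and $K$, depending only on $N$, such that if $U^2\le\eta\rho$ on $[1,T_*]\times\mathbb R$, then $X(t)\le K\varepsilon t^\gamma$ on $[1,T_*]$.*

*Proof.* Take $I\subset[1,T_*]$ as above. The constants below do not depend on $I$ or $\eta$. The scaling field $P=x\partial_x+2t\partial_t$ satisfies
$$
LP=(P+2)L,\qquad P\partial_x=\partial_xP-\partial_x,\qquad J\partial_x=P+2itL. \tag{10}
$$

*Step 1: derivatives and scaling.* Let $W=(u,u_x,u_{xx},Pu)$. Then
$$
LW=(N,\,N_x,\,N_{xx},\,(P+2)N).
$$
Since $u\in C_t\Sigma$, we have $W\in C(I;H^1)$ and $LW\in C(I;L^2)$. In particular $S(W)<\infty$. By the product rule,
$$
|LW|\lesssim U^2(|W|+|W_x|)+U|u_{xx}|^2 .
$$
Integration by parts gives $\int|u_{xx}|^4\,dx\le3\int|u_x||u_{xx}|^2|u_{xxx}|\,dx$. Hence
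$$
\||u_{xx}|^2\|_I\le3\|u_xu_{xxx}\|_I\le3\eta^{1/2}S(W).
$$
Using $U^2\le\eta\rho$ again, we get $\|\rho^{-1/2}LW\|_I\lesssim\eta S(W)$. For small $\eta$, (9) therefore gives
$$
S(W)\lesssim\|W(T)\|_{H^{1/2}},\qquad \sup_I\|W\|_{H^{1/2}}\le(1+C\eta)\|W(T)\|_{H^{1/2}}. \tag{11}
$$

*Step 2: the low frequencies of $Ju$.* Give $u,u_x$ charge $1$ and their conjugates charge $-1$. The charge of a monomial is the sum of the charges of its factors. The operators $D_k=t\partial_x-ikx$ satisfy
$$
D_1=-iJ,\qquad D_{-1}\bar f=\overline{D_1f},\qquad D_{k+l}(fg)=(D_kf)g+fD_lg.
$$
So a cubic monomial $A$ of charge $k$ satisfies $|D_kA|\lesssim U^2Y$, where $Y=|Ju|+|Ju_x|$. Note that $k$ is odd, hence nonzero.

By condition 1, a monomial of $N$ with $k\ne1$ has the form $A=f_xgh$, where $f\in\{u,\bar u\}$ has charge $\sigma=\pm1$. With $M_A=(\sigma/k)fgh$,
$$
t(A-\partial_xM_A)=(D_\sigma f)gh-D_kM_A=O(U^2Y).
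$$
Let $G$ be the part of $N$ of charge $1$. Summing over the other monomials, we get
$$
N=G+M_x+t^{-1}Q,\qquad |JG|+|Q|\lesssim U^2Y,
$$
where $M$ is a homogeneous cubic polynomial in $u,\bar u,u_x,\bar u_x$.

Set $Z=Ju-2itM$. The last identity in (10) gives
$$
LZ=(P+2)M+JG+(x/t)Q+iQ_x .
$$
The first term is pointwise $O(\eta\rho(|W|+|W_x|))$. By (8), its $L^1_tL^2_x$ norm is $O(\eta S(W))$. Since $\langle x/t\rangle U^2\le\eta/t$ and $\|Y\|_2\lesssim X$, the other three terms are $O(\eta X/t)$ in $H^{-1}$. By Duhamel's formula,
$$
\sup_I\|Z\|_{H^{-1}}\le\|Z(T)\|_{H^{-1}}+C\eta\,S(W)+C\eta\sup_IX. \tag{12}
$$

*Step 3: iteration.* Let $E=\|W\|_{H^{1/2}}+\|Z\|_{H^{-1}}$. We have
$$
Ju=Z+2itM,\qquad (Ju)_x=u+Pu+2itN,\qquad t(|M|+|N|)\lesssim tU^3\le U.
$$
Also $\|Ju\|_{H^1}\lesssim\|Ju\|_{H^{-1}}+\|(Ju)_x\|_2$ and $\|u\|_{H^{5/2}}\lesssim\|W\|_{H^{1/2}}$. Hence $X\lesssim E$. Now (11) and (12) give
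$$
\sup_IE\le E(T)+C\eta\sup_IE .
$$
Fix $\eta$ so small that this implies $\sup_IE\le2^\gamma E(T)$. Iterating over $T=1,2,4,\dots$ gives $E(t)\le(2t)^\gamma E(1)$.

Finally, at $t=1$ we have $Pu=x\varphi'+i\varphi''-2iN$ and $Z=x\varphi+i\varphi'-2iM$. Thus $E(1)\lesssim\varepsilon$. ∎

**Proof of the Proposition.** Let $B(t)=\sup_xU^2/\rho$. Since $u\in C_tH^{2,1}$, we have $\langle x\rangle U\in C_tL^\infty$. So $B$ is continuous, and $B(1)\lesssim\varepsilon^2$.

If $B\le\eta$ on $[1,T_*]$, then Lemmas 3 and 2 give $B\le C\varepsilon^2$ there, with $C$ independent of $T_*$. For small $\varepsilon$ this is at most $\eta/2$. By continuity, $B\le\eta$ for all $t\ge1$, so the conclusions of both lemmas hold for all times. They contain (3), and they imply (2) because $m(t,\xi)\le tU(t,t\xi)^2$ and $\|u\|_{H^2}\le X$. ∎

This completes the proof of the Theorem.
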